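\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Alternating number fields with prescribed unramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite group is the Galois group of an everywhere unramified extension of infinitely many degree-$d$ number fields with Galois group $A_d$, for all sufficiently large $d$. For every $n\ge 2$, we obtain infinitely many such fields whose class group has $n$-rank at least $\lfloor d/(1080n^3)\rfloor$. No common factor of $n$ and $d$ is needed. In that situation, linear growth in $d$ was previously known only without conditions on the discriminant. Our result holds more generally for fields whose discriminant lies in any given square class.
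\end{abstract}

\maketitle

\section{Introduction and main result}

For a transitive group $\Gamma\le S_d$, a \emph{$\Gamma$-field} is a number field of degree $d$ whose Galois closure has permutation group $\Gamma$. The \emph{$n$-rank} of a finite abelian group is the largest $r$ for which it contains $(\zz/n\zz)^r$. This paper concerns the following refinement of a folklore conjecture on class groups (cf.\ \cite[Conjecture 1.1]{GL}).

\begin{conjecture}
\label{conj:1}
Let $d,n\ge 2$, and let $\Gamma\le S_d$ be transitive. Then the $n$-rank of the class group is unbounded among $\Gamma$-fields.
\end{conjecture}

For $n$ coprime to $|\Gamma|$, this is predicted by the heuristics of Cohen and Martinet \cite{CM}. If $n$ divides $d$, large ranks can be forced through totally ramified primes (cf.\ \cite{Bru}). If $n$ is coprime to $d$, that mechanism is unavailable, and one looks for infinite families of fields whose $n$-rank is at least large in terms of $d$. With no condition on $\Gamma$, Azuhata and Ichimura \cite{AI} reached the rank $\lfloor d/2\rfloor$ and Nakano \cite{Nak} reached $\lfloor d/2\rfloor+1$. Levin \cite{Lev} reached $\lceil\lfloor\frac{d+1}{2}\rfloor+\frac{d}{n-1}-n\rceil$. We refer to \cite{GL} for a survey.

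These constructions give no control over the discriminant modulo squares, so they do not address the case $\Gamma=A_d$. For $A_3$, Uchida \cite{Uch} showed that every $n$ divides infinitely many class numbers. For $n>2$ and large $d$ coprime to $n$, we are not aware of any earlier construction of $A_d$-fields with class number divisible by $n$. We prove that the $n$-rank of such fields can grow linearly with $d$, and we treat non-abelian unramified extensions at the same time.

\begin{theorem}
\label{thm:main}
For every finite group $G$ there is a number $d_0(G)$ with the following property. For all $d\ge d_0(G)$ and all $D\in\qq^\times$, there exist infinitely many number fields $K$ of degree $d$ such that
\begin{itemize}
\item[a)] the discriminant of $K$ equals $D$ up to squares, and $K$ is an $A_d$-field if $D$ is a square and an $S_d$-field otherwise;
\item[b)] $K$ has a Galois extension with group $G$ which is unramified at all finite and infinite primes.
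\end{itemize}
\end{theorem}

In Corollary \ref{cor:rank}, we show that one may take $d_0((\zz/n\zz)^r)=1080\,n^3r$. Conjecture \ref{conj:1} itself, in which $d$ is fixed, remains open for $A_d$; see the appendix.

That every finite group is an unramified Galois group over \emph{some} number field goes back to Fr\"ohlich \cite{Fro}; see \cite{KNS} for the question of making the degree small. We obtain our extensions by specializing \'etale covers of curves, following Bilu and Gillibert \cite{BG}. The task then becomes to find, on a curve of large genus, a function \emph{defined over $\qq$} which has full symmetric monodromy but only two branch points with odd inertia.

On the projective line, such functions were already used by Hilbert \cite{Hil}, who integrated squares of polynomials; see also Mestre \cite{Mes}. On complex curves of higher genus, functions with alternating monodromy were constructed by Magaard and V\"olklein \cite{MV} and by Artebani and Pirola \cite{AP}. The latter write the differential of the function as a square, which turns the vanishing of its periods into a system of quadratic equations. We use the same device, but need rational solutions. Our main observation is that, after a quadratic pullback, the equations can be set up so that their solution set contains a large rational linear space. They can then be solved by linear algebra.

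\section{Prerequisites}

We collect some standard facts on specialization and on monodromy groups. Curves are smooth, projective and geometrically connected, and defined over $\qq$ unless stated otherwise.

\subsection{Specializations of \'etale covers}

An \emph{\'etale $G$-cover} is an unramified morphism of curves $Y\to X$ such that $\qq(Y)/\qq(X)$ is Galois with group $G$. A closed point of $X$ is called \emph{split} if it lifts to a point of $Y$ with the same residue field. We need the Chevalley--Weil theorem (see \cite[\S 4.2]{SerMW}).

\begin{theorem}
\label{thm:cw}
Let $Y\to X$ be an \'etale $G$-cover. There is a finite set $S$ of primes of $\qq$ such that, for all number fields $K$ and all $x\in X(K)$, the fiber over $x$ is unramified over $K$ at every prime not lying over $S$.
\end{theorem}

We also need Hilbert's irreducibility theorem combined with weak approximation (see \cite[Chapter 3]{SerTop}).

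\begin{theorem}
\label{thm:hit}
Let $F/\qq(y)$ be a finite extension in which $\qq$ is algebraically closed. Let $K_0$ be a number field and $S$ a finite set of primes of $\qq$, possibly including $\infty$. Consider the values $y_0\in\qq$ for which the specialization $y\mapsto y_0$ preserves the Galois group of the Galois closure of $F/\qq(y)$ and turns $F$ into a field linearly disjoint from $K_0$. These values are dense in $\prod_{v\in S}\qq_v$.
\end{theorem}

\subsection{Functions on curves and their monodromy}

For a divisor $\Delta=\sum\Delta_x\,x$ on a curve $C$, let $L(\Delta)$ denote its Riemann--Roch space. The following restates the vanishing of $H^1(C,\mathcal{O}(\Delta))$ in large degree. We use it over $\qq$ and over $\cc$.

\begin{proposition}
\label{prop:ml}
Let $C$ have genus $g$, let $\deg\Delta>2g-2$, and let $\Sigma\supseteq\supp\Delta$ be a finite set of closed points. Given a Laurent series $\phi_x$ at each $x\in\Sigma$, there is a function $\phi$ on $C$, regular outside $\Sigma$, with $\ord_x(\phi-\phi_x)\ge-\Delta_x$ for all $x\in\Sigma$.
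\end{proposition}

The index $\ind(\sigma)$ of $\sigma\in S_d$ is $d$ minus the number of cycles of $\sigma$. Let $f$ be a function of degree $d$ on $C$. An inertia generator of $f$ over a point $t_0\in\cc$ has index
\begin{equation}
\label{eq:index}
\sum_{f(x)=t_0}\ord_x(df).
\end{equation}
We call $t_0$ an \emph{odd} branch point if this number is odd. Equivalently, the discriminant of $\qq(C)/\qq(f)$ has odd order at $t_0$. Suitable inertia generators, one for each finite branch point, generate the geometric monodromy group of $f$. We will identify that group by means of the next lemma.

\begin{lemma}
\label{lem:group}
Let $\sigma_1,\dots,\sigma_l$ generate a transitive subgroup $\Gamma\le S_d$. Assume that some $\sigma_i$ is a $3$-cycle, and that the indices of those $\sigma_i$ which are not $3$-cycles add up to less than $d/2$. Then $\Gamma\supseteq A_d$.
\end{lemma}

\begin{proof}
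By Jordan's theorem \cite[Theorem 13.3]{Wie}, it suffices to show that $\Gamma$ is primitive. Suppose that it permutes $k\ge2$ blocks of size $b\ge2$, and let $\bar\sigma_i\in S_k$ be the induced permutations. Transitivity gives $\sum\ind(\bar\sigma_i)\ge k-1$. A permutation moving some block moves at least four points, so the $3$-cycles do not contribute to this sum. At most $b$ cycles of $\sigma_i$ lie over each cycle of $\bar\sigma_i$, whence $\ind(\sigma_i)\ge b\cdot\ind(\bar\sigma_i)$. The generators other than $3$-cycles therefore have total index at least $b(k-1)\ge d/2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary considerations}

We first reduce the theorem to the existence of a single function. A quadratic base change takes care of the discriminant, and the exceptional primes of Theorem \ref{thm:cw} are handled by specializing close to a good fiber. Arguments of this kind appear, e.g., in \cite{BG} and \cite{Koe}.

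\begin{lemma}
\label{lem:reduction}
Let $\widetilde C\to C$ be an \'etale $G$-cover, and let $f\in\qq(C)$ be a function of degree $d\ge3$ with the following properties:
\begin{itemize}
\item[1)] All poles of $f$ are split.
\item[2)] The geometric monodromy group of $f$ is $S_d$, and $0$ is the only finite odd branch point.
\item[3)] $f$ has a simple zero.
\end{itemize}
Then for every $D\in\qq^\times$ there are infinitely many fields $K$ of degree $d$ satisfying a) and b) of Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Let $S$ be the set given by Theorem \ref{thm:cw}, together with $\infty$. Let $v\in S$, and let $k$ be one of the finitely many extensions of $\qq_v$ of degree at most $d$. The image of $\widetilde C(k)$ in $C(k)$ is open, and by 1) it contains all $k$-rational poles of $f$. Its complement is compact, so $f$ is bounded there. Hence there is a constant $\kappa$ such that, for all these $v$ and $k$, every $x\in C(k)$ with $|f(x)|_v>\kappa$ lifts to $\widetilde C(k)$.

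By 2), the discriminant of $\qq(C)/\qq(f)$ equals $cf$ up to squares, for some $c\in\qq^\times$. Adjoin an element $y$ with $f=cDy^2$. By 3), the quadratic extension $\qq(C)(y)/\qq(C)$ is ramified. It is therefore linearly disjoint from the unramified extension $\qq(\widetilde C)/\qq(C)$, even over $\overline\qq$. We obtain a tower
\[
\qq(y)\subset\qq(C)(y)\subseteq\qq(\widetilde C)(y)
\]
of fields in which $\qq$ is algebraically closed. The upper step is Galois with group $G$. The lower step has degree $d$ and discriminant $D$ up to squares. The group of its Galois closure has index at most $2$ in $S_d$, so it is $A_d$ if $D$ is a square and $S_d$ otherwise.

Apply Theorem \ref{thm:hit} to $F=\qq(\widetilde C)(y)$, choosing $y_0$ with $|cDy_0^2|_v>\kappa$ for all $v\in S$. Apart from finitely many $y_0$, the tower specializes to fields $\qq\subset K\subseteq\widetilde K$ such that $K$ satisfies a) and $\Gal(\widetilde K/K)\cong G$. Here $\widetilde K$ is the fiber over a point $x\in C(K)$ with $f(x)=cDy_0^2$. Primes of $K$ outside $S$ are unramified in $\widetilde K$ by Theorem \ref{thm:cw}. Primes over $S$, including the archimedean ones, split completely by the choice of $\kappa$. Since $K$ may be chosen linearly disjoint from any given number field, infinitely many distinct fields arise.
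\end{proof}

To find $f$, we start from a function $u$ which has few odd branch points for a trivial reason: it factors through a double cover, so its critical points come in pairs. The monodromy of $u$ is imprimitive, and we modify $u$ by solving
\[
df=s^2\,du .
\]
The zeros of $s$ contribute even numbers to \eqref{eq:index}. So do the pairs of old critical points, provided that $f$ does not separate them. This requirement and the exactness of $s^2\,du$ are quadratic conditions on $s$, and every polynomial in $u$ satisfies them. We then use the classical parameterization of an intersection of quadrics by projection from a linear space contained in it. Two additional poles of $s$ allow us to reach every large degree.

\subsection{A strong version of Theorem \ref{thm:main} and its proof}

\begin{theorem}
\label{thm:strong}
Let $G\ne1$, let $Y\to X$ be an \'etale $G$-cover, and let $g_X$ be the genus of $X$. Assume that $u\in\qq(X)$ is a non-constant function of even degree $m$ such that
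\begin{itemize}
\item[i)] all poles of $u$ are split, and
\item[ii)] there are split points $P_0,P_1\in X(\qq)$ which are simple zeros of $u$ and of $u-1$, respectively.
\end{itemize}
Then the assertion of Theorem \ref{thm:main} holds with $d_0(G)=54\,m\,(2g_X+3m)$.
\end{theorem}

\begin{remark}
The bound does not depend on $D$; indeed, one function $f$ serves for all $D$ at once. For fixed $m$, the bound is linear in the genus. This is what produces the linear growth in the following corollary. We have not tried to optimize the constants.
\end{remark}

\begin{corollary}
\label{cor:rank}
Let $n\ge2$, $r\ge1$ and $d\ge1080\,n^3r$. Then there are infinitely many $A_d$-fields whose class group contains $(\zz/n\zz)^r$. The same holds for $S_d$-fields with any prescribed quadratic resolvent field.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Fix $d\ge54\,m\,(2g_X+3m)$. We construct a function as in Lemma \ref{lem:reduction}.

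\medskip
{\it Step 1: Pairing the critical points via a quadratic pullback}:
Let $C\to X$ be the double cover given by $w^2=u$. It is ramified over $P_0$, so $C$ and $\widetilde C:=Y\times_XC$ are geometrically connected, and $\widetilde C\to C$ is an \'etale $G$-cover. Let $Q_0\in C(\qq)$ be the point over $P_0$, and let $Q_1\in C(\qq)$ be the point over $P_1$ with $w=1$. Then $w$ is a local parameter at $Q_0$, and $u-1$ is one at $Q_1$.

From now on we regard $u$ as a function on $C$. It has degree $M:=2m\ge4$. Let $A$ be its polar divisor, let $g$ be the genus of $C$, and put $\mu:=g+M$. As $X$ has a non-trivial \'etale cover, $g_X\ge1$. The cover $C\to X$ has between $2$ and $2m$ branch points, so $2\le g\le2g_X+m-1$. In particular,
\begin{equation}
\label{eq:mu}
\mu\ge M+2\ge6\qquad\text{and}\qquad d\ge27\mu M .
\end{equation}

Let $R$ be the divisor of zeros of $du$ on $C$. Then $\deg R\le2g-2+2M<2\mu$. Let $B\subset C(\overline\qq)$ be the support of $R$ with $Q_0$ removed, and note that $Q_1\notin B$. Put $B_c:=B\cap u^{-1}(c)$. We claim that
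\begin{equation}
\label{eq:parity}
\sum_{x\in B_c}\ord_x(du)\quad\text{is even for $c\ne0$ and odd for $c=0$.}
\end{equation}
For $c\ne0$, the involution $w\mapsto-w$ acts freely on $B_c$ and preserves $du$, which gives the claim. For $c=0$, note that $du=2w\,dw$ has odd order at every zero of $u$. There is one point of $C$ over each zero of $u$ on $X$ of odd order, and there are two over each zero of even order. The number of zeros of $u$ on $C$ is thus congruent to $m$ modulo $2$, i.e., even. Removing $Q_0$ leaves an odd number of odd summands.

\medskip
{\it Step 2: Solving the period conditions over $\qq$}:
Write
\[
d=(2N+1)M+(2a-2)+\varepsilon\qquad\text{with } 2\le a\le M+1,\quad \varepsilon\in\{0,1\}.
\]
This is possible because $2a-2+\varepsilon$ runs through all residues modulo $2M$. By \eqref{eq:mu}, we have $N\ge13\mu$ and $a+1\le\mu$.

Let $\mathcal F$ be the space of functions on $C$ which are regular outside $\supp A\cup\{Q_0,Q_1\}$ and constant on each set $B_c$. Let $\Omega$ be the space of differentials which are regular outside the same set and have residue zero at $Q_0$ and $Q_1$. These conditions are Galois-stable, so $\mathcal F$ and $\Omega$ are $\qq$-vector spaces whose formation commutes with extension of scalars. Put
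\[
H:=\Omega/d\mathcal F,\qquad h:=\dim H,
\]
and write $[\eta]$ for the class of $\eta\in\Omega$. A differential in $\Omega$ is exact if and only if its periods on $C(\cc)\setminus\supp A$ vanish. These are at most $2g+M$ linear conditions. Requiring the primitive to lie in $\mathcal F$ adds at most $|B|<2\mu$ conditions. Hence $h\le4\mu$. Since $\qq[u]\subset\mathcal F$, we have
\begin{equation}
\label{eq:isotropic}
[p(u)\,du]=0\quad\text{for every polynomial } p.
\end{equation}

Let $\mathcal S$ be the set of all $s\in L(NA+aQ_0+Q_1)$ with
\[
s=w^{-a}+O(w^a)\ \text{ at } Q_0,\qquad s=\frac{\varepsilon}{u-1}+O(u-1)\ \text{ at } Q_1 .
\]
By Proposition \ref{prop:ml}, $\mathcal S$ is non-empty. It is an affine space under $V:=L(NA-aQ_0-Q_1)$, which has dimension $NM-a-g$. For $s\in\mathcal S$, the differential $s^2du$ has principal part $2w^{1-2a}dw$ at $Q_0$ and $\varepsilon(u-1)^{-2}du$ at $Q_1$. Since $a\ge2$, it lies in $\Omega$. We want to solve $[s^2du]=0$.

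Let $\Lambda$ be the $h$-dimensional space spanned by the functions $u^{a+i}(u-1)$ with $0\le i<h$. Since $a+h\le5\mu<N$, we have $\Lambda\subset V\cap L((N-1)A)$. For $s\in\mathcal S$, consider the linear map
\[
T_s\colon\Lambda\to H,\qquad\lambda\mapsto[s\lambda\,du].
\]
By \eqref{eq:isotropic}, for all $\lambda\in\Lambda$ we have
\begin{equation}
\label{eq:linear}
T_{s+\lambda}=T_s\qquad\text{and}\qquad[(s+\lambda)^2du]=[s^2du]+2T_s(\lambda).
\end{equation}
We will show that $T_s$ is invertible for general $s$. For this we may extend scalars to $\cc$.

\smallskip
{\it Claim. For every non-zero $\lambda\in\Lambda$, the map $V\to H$, $\xi\mapsto[\xi\lambda\,du]$, is surjective.}

\smallskip
Let $E$ be the sum of $aQ_0+Q_1+R$ and the divisor of zeros of $\lambda$. Its support contains $B$ and is disjoint from $\supp A$. Moreover $\deg E\le3\mu+5\mu M\le6\mu M$. The divisor $\Delta:=(N-1)A-2E$ therefore has degree at least $(\mu-1)M>2g-2$.

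Let $\eta\in\Omega$. At each $x\in\supp E$, the residue of $\eta$ vanishes, so $\eta$ has a local primitive $\phi_x$. If $x\in B$, we normalize it by $\phi_x(x)=0$. At each $x\in\supp A$, choose $\phi_x$ such that $\eta-d\phi_x$ has at most a simple pole. Let $\phi$ be the function which Proposition \ref{prop:ml} provides for $\Delta$ and these data. It is regular outside $\supp A\cup\{Q_0,Q_1\}$ and vanishes on $B$, so $\phi\in\mathcal F$. The differential $\eta-d\phi$ has order at least $2E_x-1\ge E_x$ at each $x\in\supp E$, and at least $-(N-1)A_x-1\ge-NA_x$ at each $x\in\supp A$. It is regular elsewhere. As $\lambda\,du$ has poles along $\supp A$, the function $\xi:=(\eta-d\phi)/(\lambda\,du)$ lies in $V$. It satisfies $[\xi\lambda\,du]=[\eta]$, which proves the claim.

\smallskip
Now let $\gamma$ be a non-zero linear form on $H$. By the claim, no non-zero $\lambda\in\Lambda$ is orthogonal to all of $V$ under the pairing $(\xi,\lambda)\mapsto\gamma([\xi\lambda\,du])$. Thus the affine map $\mathcal S\to\Lambda^*$, $s\mapsto\gamma\circ T_s$, is surjective, and its zero set has codimension $h$. Up to scalars, $\gamma$ varies in a projective space of dimension $h-1$. Hence these zero sets do not cover $\mathcal S$. For $s$ outside all of them, $T_s$ is surjective and so invertible.

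Consider the following two open conditions on $s\in\mathcal S$: the map $T_s$ is invertible, and $\ord_x(s)=-NA_x$ for all $x\in\supp A$. Each holds on a non-empty set, the second one by Proposition \ref{prop:ml}. Both are invariant under translation by $\Lambda$. Choose an affine subspace of $\mathcal S$, defined over $\qq$ and complementary to $\Lambda$, and let $U$ be its dense open subset on which both conditions hold. Then $U(\qq)$ is Zariski dense in $U$, and
\[
\dim U=NM-a-g-h\ge NM-6\mu .
\]
For $s\in U(\cc)$, put
\[
\hat s:=s-\tfrac12\,T_s^{-1}\bigl([s^2du]\bigr).
\]
By \eqref{eq:linear}, $[\hat s^2du]=0$. The set $B_0$ is non-empty by \eqref{eq:parity}, so there is a unique $f_s\in\mathcal F\otimes\cc$ with
\[
df_s=\hat s^2\,du\qquad\text{and}\qquad f_s|_{B_0}=0 .
\]
The function $f_s$ depends algebraically on $s$, and it is defined over $\qq$ if $s$ is. Its polar divisor is
\begin{equation}
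\label{eq:poles}
(2N+1)A+(2a-2)Q_0+\varepsilon Q_1,
\end{equation}
so its degree is $d$. The map $s\mapsto f_s$ is injective on $U$. Indeed, $f_s$ determines $\hat s$ up to sign, the sign is fixed by the expansion at $Q_0$, and $\hat s\equiv s$ modulo $\Lambda$.

\medskip
{\it Step 3: The monodromy group}:
By \eqref{eq:poles}, the divisor of zeros of $df_s$ has degree independent of $s$. Pushing it forward under $f_s$ defines a morphism from $U$ to a symmetric power of the affine line. This morphism has finite fibers, because there are only finitely many covers of $\pp^1_\cc$ with given degree and branch locus, and $C$ has only finitely many automorphisms. The divisors supported on fewer than $\dim U$ points form a closed subset of dimension less than $\dim U$. Its preimage is therefore a proper closed subset of $U$. We may thus fix $s\in U(\qq)$ such that $f:=f_s$ has at least $NM-6\mu$ finite branch points.

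Since $\ord_x(df)=2\ord_x(\hat s)+\ord_x(du)$, the index \eqref{eq:index} over $t_0\in\cc$ has the same parity as the sum of $\ord_x(du)$ over $B\cap f^{-1}(t_0)$. This set is a union of sets $B_c$, and it contains $B_0$ exactly when $t_0=0$. By \eqref{eq:parity}, $0$ is an odd branch point of $f$, and it is the only finite one.

At least $NM-8\mu$ finite branch points lie outside $f(B)$. Over each of them, all ramification comes from zeros of $\hat s$. Call such a branch point \emph{good} if only one zero of $\hat s$, counted with multiplicity, lies over it. Its inertia generator is then a $3$-cycle. The function $\hat s$ has $NM+a+\varepsilon\le NM+\mu$ zeros, so the number $\nu$ of good branch points satisfies
\[
2(NM-8\mu)-\nu\le NM+\mu,\qquad\text{i.e.,}\qquad\nu\ge NM-17\mu>0 .
\]
The indices over all other finite branch points add up to at most
\begin{equation}
\label{eq:rest}
2(NM+\mu)+\deg R-2\nu\le38\mu<d/2,
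\end{equation}
where the last inequality follows from \eqref{eq:mu} and $M\ge4$. By Lemma \ref{lem:group}, the geometric monodromy group of $f$ contains $A_d$. It also contains an odd permutation, so it equals $S_d$.

\medskip
{\it Step 4: Specialization}:
Step 3 establishes condition 2) of Lemma \ref{lem:reduction}. By \eqref{eq:poles}, every pole of $f$ lies over $P_0$, over $P_1$ or over a pole of $u$ on $X$. These points are split in $Y$, so condition 1) holds. Finally, the branch point $0$ is not good, so by \eqref{eq:rest} its inertia generator has index less than $d/2$. Such a permutation has a fixed point, which gives condition 3). Lemma \ref{lem:reduction} now yields the theorem.
\end{proof}

It remains to supply covers satisfying the hypotheses of Theorem \ref{thm:strong}. For arbitrary $G$ we use the Godeaux--Serre construction \cite[\S 20]{Ser58}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
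The case $G=1$ follows from any other case, so assume $G\ne1$. Let $G$ act on $\pp^k$, $k=2|G|-1$, through two copies of the regular representation. The fixed locus of each non-trivial element has codimension at least $|G|\ge2$. Let $Z=\pp^k/G$, and let $Z^0\subset Z$ be the image of the locus where $G$ acts freely. Then $Z$ is projective, $Z^0$ is smooth, and $Z\setminus Z^0$ has codimension at least $2$.

Choose three distinct points $P_0,P_1,P_\infty\in Z^0(\qq)$ which are images of rational points of $\pp^k$. By Bertini's theorem, $k-1$ general hypersurface sections of large degree through these points meet in a smooth one-dimensional subvariety $X\subset Z^0$. Its preimage $Y\subset\pp^k$ is \'etale over $X$. It is a complete intersection of positive dimension, hence geometrically connected. Thus $Y\to X$ is an \'etale $G$-cover in which $P_0$, $P_1$ and $P_\infty$ are split.

Put $m=2g_X+4$. Proposition \ref{prop:ml}, applied to $(m-1)P_\infty-2P_0-2P_1$, gives a function $u$ with polar divisor $mP_\infty$ such that $u$ has a simple zero at $P_0$ and $u-1$ has a simple zero at $P_1$. Theorem \ref{thm:strong} applies.
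\end{proof}

For $G=(\zz/n\zz)^r$, we can keep the degree of $u$ independent of $r$.

\begin{proof}[Proof of Corollary \ref{cor:rank}]
We recall the standard cyclic extension of $\qq(x)$. Let $\zeta$ be a primitive $n$-th root of unity. For $j\in(\zz/n\zz)^\times$, let $0<j'<n$ represent $j^{-1}$. Let $\theta\in\qq(\zeta)[[x]]$ be the series with constant term $1$ satisfying
\[
\theta^n=\prod_j(1-\zeta^jx)^{j'} .
\]
The automorphism $\zeta\mapsto\zeta^k$, acting on coefficients, maps $\theta$ into $\theta^k\cdot\qq(\zeta,x)^\times$. It therefore preserves $\qq(\zeta,x,\theta)$ and commutes with $\theta\mapsto\zeta\theta$. The fixed field of $\Gal(\qq(\zeta)/\qq)$ is a cyclic extension of $\qq(x)$ of degree $n$. It lies in $\qq((x))$, so it is regular and completely split at $x=0$. It is totally ramified at the primitive $n$-th roots of unity, and its only other possible branch point is $\infty$. In particular it has at most $n$ branch points.

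Pull this extension back to $\qq(u)$ along
\[
x=c_i\cdot\frac{u(u-1)}{u^3+2},\qquad i=1,\dots,r .
\]
Here the $c_i$ are distinct positive rationals, chosen so that no root of unity is a critical value of these maps. Each of the $r$ resulting extensions is totally ramified at a point where the others are unramified. Their compositum $F/\qq(u)$ is therefore regular with group $(\zz/n\zz)^r$. It has at most $3nr$ branch points, and it is completely split at $u=0,1,\infty$.

Let $p_0\in\qq[u]$ be a squarefree polynomial whose roots are the branch points of $F$. Choose a quadratic polynomial $p_1\in\qq[u]$ such that $p:=p_0p_1$ is squarefree and $p(0)=p(1)=1$. This is possible because the last two conditions leave us free to add any multiple of $u(u-1)$ to $p_1$. Put $m=\mathrm{lcm}(2,n)$, and let $X$ be the curve given by $z^m=p(u)$. It is totally ramified over the roots of $p_1$, where $F$ is unramified, so $\qq(X)$ and $F$ are linearly disjoint even over $\overline\qq$. By Abhyankar's lemma, their compositum is the function field of an \'etale $(\zz/n\zz)^r$-cover of $X$. The poles of $u$ are split in this cover, and so are the points $P_0=(0,1)$ and $P_1=(1,1)$. Hence Theorem \ref{thm:strong} applies.

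The Riemann--Hurwitz formula gives $2g_X\le(m-1)(3nr+1)$. Thus $2g_X+3m\le m(3nr+4)\le5mnr$, and
\[
54\,m\,(2g_X+3m)\le270\,m^2nr\le1080\,n^3r .
\]
By class field theory, the class groups of the resulting fields have a quotient, and hence a subgroup, isomorphic to $(\zz/n\zz)^r$.
\end{proof}

\appendix
\section{Remarks on fixed degree and on signatures}

Our results fall short of Conjecture \ref{conj:1} for $A_d$, since the degree has to grow with the rank. They also differ from Nakano's theorem in that the degree has to grow with $n$. Nakano's construction produces elements generating $n$-th powers of ideals, and it needs more of them than the rank of the unit group. Step 2 above raises the degree too much for such a count to succeed, which is why we work with unramified extensions. We do not know whether, for a fixed large $d$, every integer divides the class number of some $A_d$-field.

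We also do not obtain totally real fields. For $|t_0|$ large, every real point of $f^{-1}(t_0)$ is close to a real pole of $f$, and each pole accounts for at most two such points. By \eqref{eq:poles}, the corresponding fields have at most $4m+4$ real places, however large $d$ is. A totally real version of Theorem \ref{thm:main} remains open.

\begin{thebibliography}{99}

\bibitem{AP} M.~Artebani, G.~P.~Pirola, \emph{Algebraic functions with even monodromy}. Proc. Amer. Math. Soc. 133 (2005), 331--341.

\bibitem{AI} T.~Azuhata, H.~Ichimura, \emph{On the divisibility problem of the class numbers of algebraic number fields}. J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30 (1984), 579--585.

\bibitem{BG} Yu.~Bilu, J.~Gillibert, \emph{Chevalley--Weil theorem and subgroups of class groups}. Israel J. Math. 226 (2018), 927--956.

\bibitem{Bru} A.~Brumer, \emph{Ramification and class towers of number fields}. Michigan Math. J. 12 (1965), 129--131.

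\bibitem{CM} H.~Cohen, J.~Martinet, \emph{\'Etude heuristique des groupes de classes des corps de nombres}. J. Reine Angew. Math. 404 (1990), 39--76.

\bibitem{Fro} A.~Fr\"ohlich, \emph{On non-ramified extensions with prescribed Galois group}. Mathematika 9 (1962), 133--134.

\bibitem{GL} J.~Gillibert, A.~Levin, \emph{A geometric approach to large class groups: a survey}. arXiv:1803.05800.

\bibitem{Hil} D.~Hilbert, \emph{Ueber die Irreducibilit\"at ganzer rationaler Functionen mit ganzzahligen Coefficienten}. J. Reine Angew. Math. 110 (1892), 104--129.

\bibitem{Koe} J.~K\"onig, \emph{Quadratic number fields with unramified $SL_2(5)$-extensions}. arXiv preprint (2022).

\bibitem{KNS} J.~K\"onig, D.~Neftin, J.~Sonn, \emph{Unramified extensions over low degree number fields}. J. Number Theory 212 (2020), 72--87.

\bibitem{Lev} A.~Levin, \emph{Ideal class groups, Hilbert's irreducibility theorem, and integral points of bounded degree on curves}. J. Th\'eor. Nombres Bordeaux 19 (2007), 485--499.

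\bibitem{MV} K.~Magaard, H.~V\"olklein, \emph{The monodromy group of a function on a general curve}. Israel J. Math. 141 (2004), 355--368.

\bibitem{Mes} J.-F.~Mestre, \emph{Extensions r\'eguli\`eres de $\qq(T)$ de groupe de Galois $\tilde A_n$}. J. Algebra 131 (1990), 483--495.

\bibitem{Nak} S.~Nakano, \emph{On ideal class groups of algebraic number fields}. J. Reine Angew. Math. 358 (1985), 61--75.

\bibitem{Ser58} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}. Symposium Internacional de Topolog\'ia Algebraica, Mexico (1958), 24--53.

\bibitem{SerMW} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}. Vieweg, 1989.

\bibitem{SerTop} J.-P.~Serre, \emph{Topics in Galois theory}. Jones and Bartlett, 1992.

\bibitem{Uch} K.~Uchida, \emph{Class numbers of cubic cyclic fields}. J. Math. Soc. Japan 26 (1974), 447--453.

\bibitem{Wie} H.~Wielandt, \emph{Finite permutation groups}. Academic Press, 1964.

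\end{thebibliography}

\end{document}
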